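\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Friedlander--Iwaniec primes in progression]{Two Friedlander--Iwaniec primes and an almost-prime in arithmetic progression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are infinitely many 3-term arithmetic progressions of numbers $a^2+b^4$ in which the outer terms are prime and the middle term has at most nine prime factors. The two primes may be drawn from any set of positive relative density. The main tool is a restriction estimate in $L^3$ for the numbers $a^2+b^4$. This exponent lies beyond the range of the Tomas--Stein argument, and we reach it through the singular value decomposition of the matrix of coefficients.
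\end{abstract}

\maketitle

\section{Introduction}

Roth \cite{Roth} found 3-term arithmetic progressions (3APs) in dense sets of integers, and van der Corput \cite{vdC} found them in the primes. Green \cite{Green} united the two statements.

\begin{proposition}[Green]
A set of primes with positive relative upper density contains a non-trivial \emph{3AP}.
\end{proposition}

Since the work of Kelley and Meka \cite{KM}, much more is known to follow from density alone. Raghavan \cite{Rag} has shown that a subset of $[1,X]$ without 3APs has density at most $\exp(-(\log X)^{1/6-o(1)})$, and quasipolynomial bounds for progressions of every length are given in \cite{OAI}. Behrend's example \cite{Behrend} shows, however, that density alone can say nothing about sets of size $X^{1-c}$. Such sets must be treated individually, as has been done for the Piatetski-Shapiro primes \cite{Mirek} and for primes with restricted digits \cite{digits}. Perhaps the best known thin set of primes is that of \cite{FI}. Put
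\[ \mathcal{S}=\{a^2+b^4 : a,b\geq 1\},\]
and let $\mathcal{F}$ be the set of primes in $\mathcal{S}$.

\begin{proposition}[Friedlander--Iwaniec]\label{FIthm}
We have $|\mathcal{F}\cap[1,X]|\asymp X^{3/4}/\log X$.
\end{proposition}

Whether $\mathcal{F}$ contains infinitely many 3APs is one of the open problems in Conlon's recent survey \cite{Conlon}. As he explains, the available transference theorems based on Fourier decay stop at density about $X^{-1/5}$, whereas $\mathcal{S}$ has density $X^{-1/4}$. See \cite{Knapp} for recent work on that threshold.

We do not solve this problem. We prove an approximation to it in the manner of Heath-Brown \cite{HB}, who found three primes and an almost-prime in progression long before four primes were known.

\begin{theorem}\label{main}
Let $A\subseteq\mathcal{F}$ have positive upper density relative to $\mathcal{F}$. Then there are infinitely many pairs $p<p'$ in $A$ such that $\frac12(p+p')$ is of the form $a^2+b^4$ and has at most nine prime factors, counted with multiplicity.
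\end{theorem}

The relative density may in fact tend to zero fairly quickly (Theorem \ref{quant}). For instance $A$ may be the set of primes $a^2+b^4$ with $b$ prime, which Heath-Brown and Li \cite{HBL} showed to have $\gg X^{3/4}/\log^2X$ elements up to $X$. We need no information about $A$ beyond its size.

As in \cite{Green}, the proof rests on a restriction estimate.

\begin{theorem}\label{rest}
Suppose that $|f(a,b)|\leq 1$ for $1\leq a\leq X^{1/2}$ and $1\leq b\leq X^{1/4}$. Then for every $\eps>0$ we have
\[ \int_0^1\Big|\sum_{a,b}f(a,b)\,e\big(\alpha(a^2+b^4)\big)\Big|^3\,d\alpha\ll_\eps X^{1/2+\eps}\sum_{a,b}|f(a,b)|^2 .\]
\end{theorem}

Taking $f=1$ and $\alpha$ near $0$ shows that this is best possible apart from the factor $X^\eps$. The same comparison shows that $\mathcal{F}\cap[1,X]$ has the Hardy--Littlewood majorant property in $L^p$ for all $p\geq3$, with constant $O_{p,\eps}(X^\eps)$. The Tomas--Stein method used in \cite{Bourgain,Green} would reach only $p=10/3$ here, even if one assumed square-root cancellation on the minor arcs.

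\section{Notation and an outline of the proof}

Throughout, $X$ is large and
\[ P=X^{1/4},\qquad L=(\log X)^{1/4}.\]
The letter $\ell$ always denotes a prime. A bound containing $\eps$ holds for every $\eps>0$, with an implied constant depending on $\eps$. We write $e(\alpha)=e^{2\pi i\alpha}$ and $\widehat g(\alpha)=\sum_n g(n)e(n\alpha)$, and norms of such sums are taken on $\T=\mathbb{R}/\Z$. The denominator of $\theta\in\mathbb{Q}/\Z$ is $q(\theta)$. The functions $\omega$ and $\Omega$ count prime factors without and with multiplicity.

By the \emph{divisor bound} we mean the fact that a non-zero integer of size $X^{O(1)}$ has $O(X^\eps)$ divisors, and $O(X^\eps)$ representations as a sum or difference of two squares.

We shall prove the following statement.

\begin{theorem}\label{quant}
Let $A\subseteq\mathcal{F}\cap(X/2,X]$ satisfy $|A|\geq P^3e^{-L}$. Then there are at least $X^{5/4-o(1)}$ pairs $p<p'$ in $A$ for which $n=\frac12(p+p')$ lies in $\mathcal{S}$ and $\Omega(n)\leq9$.
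\end{theorem}

This implies Theorem \ref{main}. Indeed if $|A\cap(X/2,X]|<P^3e^{-L}$ for all large $X$ then, by dyadic summation and Proposition \ref{FIthm}, the set $A$ has relative density zero.

There are about $P^5$ progressions in $\mathcal{S}\cap[1,X]$. By H\"older's inequality and Theorem \ref{rest}, which we prove in \S\ref{s3}, a weight on the middle term makes a negligible contribution if the third moment of its Fourier transform is $O(P^{5-c})$. In \S\ref{s4} we split a smooth weight on $\mathcal{S}$ into a singular series and a remainder whose third moment is about $P^{9/2}$. Multiplying the remainder by sieve weights of level $D$ costs only a factor $D$ in the third moment. We can therefore take $D$ nearly as large as $X^{1/8}$, which accounts for the number nine.

The set $A$ may be badly distributed in residue classes. In \S\ref{s5} we pass to a progression on which it is well enough distributed, and in \S\ref{s6} we deduce the hypotheses of the linear sieve for the midpoints. A weighted sieve completes the proof in \S\ref{s7}.

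\section{An $L^3$ estimate}\label{s3}

In this section we prove Theorem \ref{rest}. Regard $P^{-3/2}f$ as a matrix and take its singular value decomposition
\[ P^{-3/2}f(a,b)=\sum_j s_ju_j(a)v_j(b).\]
Here $s_j>0$, and each of the systems $(u_j)$ and $(v_j)$ is orthonormal. Put $m=\sum_js_j^2=P^{-3}\sum|f|^2\leq1$. For every $a$ we have
\begin{equation}\label{row}
\sum_js_j^2|u_j(a)|^2=P^{-3}\sum_b|f(a,b)|^2\leq P^{-2}.
\end{equation}
Let $U_j(\alpha)=\sum_au_j(a)e(\alpha a^2)$ and $V_j(\alpha)=\sum_bv_j(b)e(\alpha b^4)$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_j|V_j(\alpha)|^2\leq P.
\end{equation}
For a set $\mathcal{J}$ of indices define
\[ F=\sum_{j\in\mathcal{J}}s_jU_jV_j,\qquad M=\sum_{j\in\mathcal{J}}s_j^2|U_j|^2,\qquad N=\sum_{j\in\mathcal{J}}s_j^2|V_j|^2 .\]
The functions $M$ and $N$ have the same mean $m_0\leq m$. Write $M'=M-m_0$ and $N'=N-m_0$.

\begin{lemma}\label{moments}
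Suppose that $s_j\leq s$ for all $j\in\mathcal{J}$. Then
\[ \int (M')^2+\int (N')^2+\int M(N')^2\ll X^\eps s^2m,\qquad \int|F|^2\ll X^\eps m.\]
\end{lemma}

\begin{proof}
We have $M'(\alpha)=\sum_{a\neq a'}M_{aa'}e(\alpha(a^2-a'^2))$, where
\[ M_{aa'}=\sum_{j\in\mathcal{J}}s_j^2u_j(a)\overline{u_j(a')}.\]
Orthonormality gives $\sum_{a,a'}|M_{aa'}|^2=\sum_{j\in\mathcal{J}}s_j^4\leq s^2m$. The estimate for $\int(M')^2$ follows from Parseval's identity and the divisor bound. The same argument applies to $N'$, with the corresponding matrix $N_{bb'}$, and to $F$, whose matrix of coefficients has square sum $m_0$.

By \eqref{row} and Cauchy--Schwarz we have $|M_{aa'}|\leq P^{-2}$. Every Fourier coefficient of $M'$ is therefore $O(X^\eps P^{-2})$, and so
\[ \Big|\int M'(N')^2\Big|\ll X^\eps P^{-2}\Big(\sum_{b,b'}|N_{bb'}|\Big)^2\leq X^\eps\sum_{b,b'}|N_{bb'}|^2\leq X^\eps s^2m .\]
Adding $m_0\int(N')^2$ gives the remaining estimate.
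\end{proof}

\begin{proof}[Proof of Theorem \ref{rest}]
Divide the indices into $O(\log X)$ classes $\mathcal{J}$. The first is given by $s_j\leq P^{-1/2}$, and the others by $s/2<s_j\leq s$, where $s=2^iP^{-1/2}$ and $i\geq1$. By the triangle inequality it suffices to show, for each class, that
\begin{equation}\label{target}
\int|F|^3\ll X^\eps P^{1/2}m .
\end{equation}
Note that $M'\geq M/2\geq1$ wherever $M>2$, and similarly for $N$.

For the first class, Cauchy--Schwarz and \eqref{bessel} give $|F|^2\leq PM$. Thus $|F|^3\ll P^{1/2}|F|^2$ where $M\leq2$, and $|F|^3\ll P^{3/2}(M')^2$ where $M>2$. Lemma \ref{moments} with $s=P^{-1/2}$ gives \eqref{target}.

For any other class we have $|F|^2\leq4MN/s^2$, and $N\leq s^2P$ by \eqref{bessel}. Hence
\[
|F|^3\ll\begin{cases}
s^{-1}|F|^2 & \text{if } M\leq2,\ N\leq2,\\
s^{-3}(M')^2 & \text{if } M>2,\ N\leq2,\\
s^{-3}(N')^2 & \text{if } M\leq2,\ N>2,\\
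s^{-2}P^{1/2}\,|M'|\cdot M^{1/2}|N'| & \text{if } M>2,\ N>2.
\end{cases}
\]
By Lemma \ref{moments} the first three expressions have integral $O(X^\eps m/s)$, and $1/s\leq P^{1/2}$. By the same lemma and Cauchy--Schwarz, the fourth has integral $O(X^\eps P^{1/2}m)$.
\end{proof}

We will also want a discrete form of the estimate.

\begin{lemma}\label{discrete}
Let $B\subseteq\mathcal{S}\cap[1,X]$ and $F=\widehat{1_B}$. Then $\|F\|_3^3\ll X^\eps P^5$, and for $1\leq R\leq X^{1/2}$ we have
\[ \sum_{q(\theta)\leq R}|F(\theta)|^2\ll X^\eps R^{2/3}P^6 .\]
\end{lemma}

\begin{proof}
For the first claim, choose one representation of each element of $B$ and apply Theorem \ref{rest}. The points $\theta$ are $X^{-1}$-separated, so
\[ \sum_{q(\theta)\leq R}|F(\theta)|^3\leq X\int|F|^3+3\int|F|^2|F'|\ll X\|F\|_3^3\]
by the inequalities of H\"older and Bernstein. There are at most $R^2$ points, and one more application of H\"older's inequality finishes the proof.
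\end{proof}

\section{A smooth weight on $\mathcal{S}$}\label{s4}

Fix a smooth function $\phi$ with $1_{[1/2,1]}\leq\phi\leq1_{[1/4,2]}$, and set
\[ \nu(n)=\sum_{a^2+b^4=n}\phi(a/P^2)\phi(b/P).\]
Then $\widehat\nu=S_2S_4$, where $S_2(\alpha)=\sum_a\phi(a/P^2)e(\alpha a^2)$ and $S_4(\alpha)=\sum_b\phi(b/P)e(\alpha b^4)$.

Let $\kappa$ be the density of the image of the measure $\phi(s)\phi(t)\,ds\,dt$ under the map $(s,t)\mapsto s^2+t^4$. It is smooth, compactly supported and positive on $[1/2,1]$. For $\beta\in\mathbb{Q}/\Z$ let $G(\beta)$ be the mean value of $e(\beta(a^2+b^4))$ over $a,b$ modulo $q(\beta)$. Put $\delta=10^{-3}$ and $Q=P^{1-2\delta}$, and define
\[ \mathfrak{S}(n)=\sum_{q(\beta)\leq Q}G(\beta)e(-\beta n),\qquad \nu^\sharp(n)=P^{-1}\kappa(n/X)\mathfrak{S}(n).\]

\begin{proposition}\label{flat}
We have $\|\widehat\nu-\widehat{\nu^\sharp}\|_3^3\ll X^\eps P^{9/2+\delta}$.
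\end{proposition}

\begin{proof}
Let $\mathfrak{M}$ be the set of $\alpha$ lying within $P^\delta/X$ of some $\beta$ with $q(\beta)\leq Q$. Write
\[ I(\lambda)=P^3\int\kappa(t)e(X\lambda t)\,dt,\]
so that $I(\lambda)\ll_K P^3(1+X|\lambda|)^{-K}$ for every $K$.

\medskip\noindent\textit{The major arcs.}
Let $\alpha=r/q+\lambda$ with $(r,q)=1$. Split $S_2$ and $S_4$ into classes modulo $q$ and apply Poisson summation. Repeated integration by parts shows that a frequency $k\neq0$ contributes to either sum at most
\[ O_K\Big(P^2\big(q(1+X|\lambda|)/|k|P\big)^K\Big).\]
Hence
\begin{equation}\label{poisson}
\widehat\nu(\alpha)=G(r/q)I(\lambda)+O(1)\qquad\text{whenever } q(1+X|\lambda|)\leq2P^{1-\delta}.
\end{equation}
Poisson summation also gives
\[ \widehat{\nu^\sharp}(\alpha)=\sum_{q(\beta)\leq Q}G(\beta)\sum_{k\in\Z}I(\alpha-\beta+k).\]
The points $\beta$ are $Q^{-2}$-separated. It follows that $\widehat\nu-\widehat{\nu^\sharp}=O(1)$ on $\mathfrak{M}$, and that $\widehat{\nu^\sharp}=O(1)$ off $\mathfrak{M}$.

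\medskip\noindent\textit{The minor arcs.}
Suppose that $\alpha\notin\mathfrak{M}$. Use Dirichlet's theorem to write $\alpha=r/q+\lambda$ with $(r,q)=1$, $q\leq P^2$ and $|\lambda|\leq1/qP^2$. Put $\Lambda=q(1+X|\lambda|)\leq2P^2$. If $\Lambda\leq Q$ then $X|\lambda|>P^\delta$, and $\widehat\nu(\alpha)=O(1)$ by \eqref{poisson}.

The remaining $\alpha$ fall into $O(\log X)$ sets $E_R$, on which $R/2<\Lambda\leq R$ with $Q\leq R\leq4P^2$. The standard approximation to a Weyl sum \cite[Theorem 4.1]{Vaughan} and partial summation give
\begin{equation}\label{weyl}
S_2(\alpha)\ll X^\eps\big(P^2\Lambda^{-1/2}+\Lambda^{1/2}\big)\ll X^\eps P^2R^{-1/2}\qquad(\alpha\in E_R).
\end{equation}
Let $\Psi(\alpha)=\sum_nc_ne(n\alpha)$ be a non-negative trigonometric polynomial of degree $O(X)$. Then
\begin{align*}
\int_{E_R}\Psi&\leq\sum_{q\leq R}\ \sum_{r\bmod q}\ \int_{|\lambda|\leq R/qX}\Psi(r/q+\lambda)\,d\lambda\\
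&\leq\frac{2R}{X}\sum_{q\leq R}\sum_{q\mid n}|c_n|\ll\frac RX\Big(R|c_0|+X^\eps\sum_n|c_n|\Big).
\end{align*}
For $\Psi=|S_4|^2$ we have $c_0\ll P$ and $\sum|c_n|\ll P^2$. For $\Psi=|S_4|^4$ we have $c_0\ll X^\eps P^2$, by the divisor bound, and $\sum|c_n|\ll P^4$. In view of the range of $R$ we obtain
\[ \int_{E_R}|S_4|^2\ll X^\eps R^2P^{-3+2\delta},\qquad\int_{E_R}|S_4|^4\ll X^\eps R.\]
By Cauchy--Schwarz, $\int_{E_R}|S_4|^3\ll X^\eps R^{3/2}P^{-3/2+\delta}$. Together with \eqref{weyl} this gives $\int_{E_R}|\widehat\nu|^3\ll X^\eps P^{9/2+\delta}$.
\end{proof}

Fix a smooth function $\psi\geq0$, supported in $[1/4,2]$, which equals $1/\kappa$ on $[1/2,1]$.

\begin{lemma}\label{mult}
Let $\tau(n)=\psi(n/X)\sum_{d\leq D,\,d\mid n}\lambda_d$, where $|\lambda_d|\leq1$. For every finitely supported $w:\Z\to\mathbb{C}$ we have $\|\widehat{\tau w}\|_3\ll X^\eps D^{1/3}\|\widehat w\|_3$.
\end{lemma}

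\begin{proof}
The function $1_{d\mid n}$ is an average of characters $e(jn/d)$, and $\psi(n/X)$ is an integral of characters against a measure of bounded total variation. Thus $\widehat w\mapsto\widehat{\tau w}$ is convolution with a measure of total variation $O(D)$, and has norm $O(D)$ on $L^\infty(\T)$. On $L^2(\T)$ its norm is $\sup|\tau|\ll X^\eps$. Now apply the Riesz--Thorin theorem.
\end{proof}

\section{Choosing a progression}\label{s5}

\noindent\textit{Local densities.}
Let $\mathbf{a},\mathbf{b}$ be independent and uniformly distributed in $\prod_\ell\Z_\ell$, and put $\bn=\mathbf{a}^2+\mathbf{b}^4$. Then $G(\theta)=\E\,e(\theta\bn)$. The $\ell$-adic components of $\bn$ are independent, so $G(\theta)$ factors over the primary parts of $\theta$. The classical bounds for Gauss sums \cite[Chapter 4]{Vaughan} give, for $\ell\nmid r$,
\begin{equation}\label{gauss}
|G(r/\ell)|\leq3/\ell,\qquad G(r/\ell^k)\ll\ell^{-3k/4}.
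\end{equation}
In particular $G(\theta)\ll q(\theta)^{-0.74}$. For squarefree $d$ put $g(d)=\PP(d\mid\bn)$. This is multiplicative, and if $\chi$ is the non-trivial character modulo $4$ then
\begin{equation}\label{density}
g(\ell)=\frac{1+\chi(\ell)(1-1/\ell)}{\ell}\leq\frac2\ell .
\end{equation}
Write $G_d^*(\theta)=d^{-1}\sum_{j\bmod d}|G(\theta+j/d)|$.

\begin{lemma}\label{Gstar}
Summing over squarefree $d$ with no prime factor exceeding $X$, we have
\[ \sum_d2^{\omega(d)}G_d^*(\theta)\ll(\log X)^8q(\theta)^{-0.74}.\]
\end{lemma}

\begin{proof}
The sum is an Euler product. By \eqref{gauss}, the factor at a prime $\ell\leq X$ not dividing $q(\theta)$ is at most $1+8/\ell$. If $\ell\,\|\,q(\theta)$ the factor is at most $11/\ell$. If $\ell^k\,\|\,q(\theta)$ with $k\geq2$ it is $O(\ell^{-3k/4})$, since adding $j/\ell$ does not change the denominator.
\end{proof}

For a unit $s\in\Z_\ell$, the map $(\mathbf{a},\mathbf{b})\mapsto(s^2\mathbf{a},s\mathbf{b})$ preserves measure on $\Z_\ell^2$ and multiplies $\bn$ by $s^4$. The fourth powers contain $1+\ell\Z_\ell$ when $\ell$ is odd, and $1+16\Z_2$ when $\ell=2$. This proves the following.

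\begin{lemma}\label{hensel}
The $\ell$-adic component of $\bn$ is uniformly distributed within each reduced class modulo $\ell$, or modulo $16$ if $\ell=2$.\qed
\end{lemma}

Write $\pi(u,V)=\PP(\bn\equiv u\bmod V)$, and note that this is either $0$ or at least $V^{-2}$. Suppose that $16\mid V$, $(u,V)=1$ and $\pi(u,V)>0$. Conditionally on $\bn\equiv u\pmod V$, the variable $\bt=(\bn-u)/V$ has independent components, and those at primes dividing $V$ are uniform by Lemma \ref{hensel}. For squarefree $d$ coprime to $V$ define
\begin{equation}\label{gammadef}
\gamma_d(\xi)=\E\big(1_{d\mid\bn}\,e(\xi\bt)\ \big|\ \bn\equiv u\bmod V\big).
\end{equation}
This vanishes unless $(q(\xi),V)=1$. In that case, with $\overline V$ the inverse of $V$ modulo $q(\xi)$, we have
\begin{equation}\label{gammabound}
|\gamma_d(\xi)|\leq G_d^*(\overline V\xi).
\end{equation}

\medskip\noindent\textit{The progression.}
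From now on $A$ is as in Theorem \ref{quant}. Let $w_0$ be a large absolute constant and put $W_0=32\prod_{\ell\leq w_0}\ell$. When $\pi(u,W)>0$, define
\[ \rho(u,W)=\frac{|A\cap(u+W\Z)|}{P^3\pi(u,W)}.\]
For $W\leq P$, each class of $(a,b)$ modulo $W$ has at most $4P^3/W^2$ members with $1\leq a\leq P^2$ and $1\leq b\leq P$. Hence $\rho(u,W)\leq4$. By averaging, $\rho(u,W_0)\geq e^{-L}$ for some $u$.

Put $\eta=L^{-2}$, and fix a pair $(u,W)$ maximizing $\rho(u,W)W^{-\eta}$ subject to $W_0\mid W$ and $W\leq P$. Then
\begin{equation}\label{Wsize}
\rho(u,W)\geq e^{-L},\qquad W\leq W_0(4e^L)^{1/\eta}=X^{o(1)}.
\end{equation}
Let $B=A\cap(u+W\Z)$, so that $|B|\geq P^3X^{-o(1)}$. As $B$ contains a prime exceeding $W$, we have $(u,W)=1$. Write
\[ \widetilde B(\xi)=\frac1{|B|}\sum_{x\in B}e\Big(-\xi\,\frac{x-u}{W}\Big).\]
The next two lemmas bound these coefficients. The first is a version of Lemma \ref{discrete} for small denominators in which the factor $X^\eps$ is replaced by $e^L$.

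\begin{lemma}\label{largesieve}
Let $Y=X^{1/100}$. For $1\leq R\leq Y$ we have
\[ \sum_{q(\xi)\leq R}|\widetilde B(\xi)|^2\ll e^LR^{2/3}.\]
\end{lemma}

\begin{proof}
Call the sum $\Sigma$. All frequencies in this proof have denominator at most $R$. The function $T(t)=\sum_\xi\widetilde B(\xi)e(\xi t)$ has average $\Sigma$ over the points $(x-u)/W$ with $x\in B$. By Cauchy--Schwarz and positivity,
\[ \Sigma^2\leq\frac1{|B|}\sum_{\substack{a\leq P^2,\ b\leq P\\ a^2+b^4\equiv u\bmod W}}\Big|T\Big(\frac{a^2+b^4-u}{W}\Big)\Big|^2 .\]
Expand the square. A pair $\xi,\xi'$ gives a function of $(a,b)$ with period at most $WR^2$, whose sum is $P^3$ times its mean value, plus $O(WR^2P^2)$. By \eqref{gammabound} with $V=W$ and $d=1$, that mean value is
\[ \ll\pi(u,W)\,q(\xi-\xi')^{-0.74}\leq\pi(u,W)\,R^{0.52}/q(\xi-\xi').\]
Since $(\sum_\xi|\widetilde B(\xi)|)^2\leq R^2\Sigma$ and $WR^4P^2\leq|B|$, we obtain from \eqref{Wsize} that
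\begin{equation}\label{gram}
\Sigma^2\ll\Sigma+e^LR^{0.52}\sum_{\xi,\xi'}\frac{|\widetilde B(\xi)\widetilde B(\xi')|}{q(\xi-\xi')}.
\end{equation}

Let $\mathbf{z}$ be uniform in $\prod_\ell\Z_\ell$. Put $T^+(\mathbf{z})=\sum_\xi|\widetilde B(\xi)|e(\xi\mathbf{z})$, and let $\Delta(\mathbf{z})$ be the number of positive integers $k\leq R^2$ dividing $\mathbf{z}$. We have $\E\,1_{k\mid\mathbf{z}}\,e(\theta\mathbf{z})=k^{-1}1_{k\theta=0}$. The double sum in \eqref{gram} is therefore at most
\[ \E\,\Delta|T^+|^2\leq\|\Delta\|_{20}\,\|T^+\|_\infty^{1/10}\,\|T^+\|_2^{19/10}.\]
Here $\|T^+\|_2^2=\Sigma$ and $\|T^+\|_\infty\leq R\,\Sigma^{1/2}$. Moreover
\[ \|\Delta\|_{20}^{20}=\sum_{k_1,\dots,k_{20}\leq R^2}\frac1{[k_1,\dots,k_{20}]}\ll(\log2R)^{O(1)}.\]
So the double sum is $O(R^{0.11}\Sigma)$, and \eqref{gram} gives the result.
\end{proof}

The second lemma uses the maximality of $(u,W)$. Put $z_0=e^{100L}$, and let $\mathcal{P}_0$ be the set of primes $\ell\leq z_0$ which do not divide $W$.

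\begin{lemma}\label{spread}
Let $\Xi$ be the set of $\xi\neq0$ for which $q(\xi)$ is squarefree, coprime to $W$ and at most $z_0$. If $w_0$ and $X$ are large enough then
\[ \sum_{\xi\in\Xi}|\widetilde B(\xi)|^2\prod_{\ell\mid q(\xi)}\frac6\ell\leq\frac12 .\]
\end{lemma}

\begin{proof}
Let $k\leq P/W$ be squarefree and coprime to $W$. By maximality, the proportion of $B$ lying in any class $v$ modulo $k$ is at most $k^\eta\pi(v,k)$. Two applications of Parseval's identity and \eqref{gauss} give
\[ \sum_{k\xi=0}|\widetilde B(\xi)|^2\leq k^{2\eta}\sum_{k\theta=0}|G(\theta)|^2\leq Z(k):=\prod_{\ell\mid k}\ell^{2\eta}\Big(1+\frac9\ell\Big).\]
Now form $k$ at random, including each $\ell\in\mathcal{P}_0$ independently with probability $6/\ell$. Given $\xi\in\Xi$, the event $q(\xi)\mid k$ has probability $\prod_{\ell\mid q(\xi)}6/\ell$. Conditionally on it we have $\E\log k\ll L$, so that $k\leq P/W$ with conditional probability at least $1/2$. Since $\widetilde B(0)=1$ and $Z\geq1$, the sum in the lemma is at most $2(\E Z(k)-1)$. Finally
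\[ \E Z(k)=\prod_{\ell\in\mathcal{P}_0}\Big(1+O\Big(\frac{\eta\log\ell}{\ell}+\frac1{\ell^2}\Big)\Big)=1+O\Big(\frac1L+\frac1{w_0}\Big).\qedhere\]
\end{proof}

\section{The distribution of the midpoints}\label{s6}

Take $V=W/2$ in \eqref{gammadef}. Thus $16\mid V$, and $V$ has the same prime factors as $W$. Define
\[ r(n)=|\{(x,x')\in B^2:x+x'=2n\}|,\qquad h(n)=P\psi(n/X)\nu(n)r(n).\]
Both functions are supported on integers $n\in(X/2,X]$ with $n\equiv u\pmod V$. Put
\[ H=|B|^2V\pi(u,V)\geq P^6X^{-o(1)}.\]
Write $F=\widehat{1_B}$. For any finitely supported $w$, H\"older's inequality and Lemma \ref{discrete} give
\begin{equation}\label{holder}
\sum_nr(n)w(n)=\int F(\alpha)^2\,\widehat w(-2\alpha)\,d\alpha\ll X^\eps P^{10/3}\|\widehat w\|_3 .
\end{equation}

\begin{proposition}\label{level}
Let $D=P^{0.498}=X^{0.1245}$. For squarefree $d\leq D$ coprime to $V$ we have
\[ \sum_{d\mid n}h(n)=H\sum_{q(\xi)\leq Y}\gamma_d(\xi)\widetilde B(\xi)^2+E_d,\]
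where $\sum_d|E_d|\ll HX^{-c}$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
First replace $\nu$ by $\nu^\sharp$ in the definition of $h$. The sum over $d$ of the absolute values of the resulting errors is $P\sum_nr(n)\tau(n)(\nu-\nu^\sharp)(n)$, with $\tau$ as in Lemma \ref{mult} for suitable $\lambda_d$. By \eqref{holder}, Lemma \ref{mult} and Proposition \ref{flat}, this is
\[ \ll X^\eps P\cdot P^{10/3}\cdot D^{1/3}P^{3/2+\delta/3}=X^\eps P^{6-1/3000}.\]

We are left with $\sum_{d\mid n}r(n)\mathfrak{S}(n)$. Expanding $1_{d\mid n}$ in characters gives $1_{d\mid n}\mathfrak{S}(n)=\sum_\theta c_d(\theta)e(-\theta n)$, where
\[ c_d(\theta)=\frac1d\sum_{\substack{j\bmod d\\ q(\theta+j/d)\leq Q}}G(\theta+j/d).\]
We have $|c_d(\theta)|\leq G_d^*(\theta)$, and $c_d(\theta)=0$ unless $q(\theta)\leq QD\leq P^{3/2}$. The elements of $B$ are odd, so $\sum_nr(n)e(-\theta n)=F(-\theta/2)^2$ for $0\leq\theta<1$. By Lemmas \ref{discrete} and \ref{Gstar} and a dyadic decomposition, the frequencies with $q(V\theta)>Y$ contribute in total
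\[ \ll X^\eps\sum_{Y<q(\theta)\leq P^{3/2}}q(\theta)^{-0.74}|F(-\theta/2)|^2\ll X^\eps P^6Y^{-0.07}.\]

Suppose that $q(V\theta)\leq Y$. Then $q(\theta+j/d)\leq VYD\leq Q$ for every $j$, and so $c_d(\theta)=\E\,1_{d\mid\bn}\,e(\theta\bn)$. For $n=u+Vt$ and $q(\xi)\leq Y$, orthogonality now gives
\[ \sum_{\theta:\,V\theta=\xi}c_d(\theta)e(-\theta n)=V\pi(u,V)\,\gamma_d(\xi)\,e(-\xi t).\]
If $n=\frac12(x+x')$ then $t=(x-u)/W+(x'-u)/W$. Summing over $x,x'\in B$ produces the stated main term.
\end{proof}

This main term is not multiplicative in $d$. We can make it so by first removing the multiples of small primes. Let $h_1$ be the restriction of $h$ to integers with no prime factor in $\mathcal{P}_0$, and let $\mathcal{P}_1$ be the set of primes $\ell>z_0$ which do not divide $V$.

\begin{proposition}\label{axioms}
Let $D_1=X^{0.124}$. There is a real number $H_1\gg H/L^2$ such that, for squarefree $d\leq D_1$ composed of primes in $\mathcal{P}_1$,
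\[ \sum_{d\mid n}h_1(n)=g(d)H_1+E_d',\qquad\text{where }\ \sum_d|E_d'|\ll He^{-L}.\]
\end{proposition}

\begin{proof}
Let $d_0$ run over squarefree products of primes in $\mathcal{P}_0$, and let $d$ be as in the statement. Combining \eqref{gammabound} with Lemmas \ref{Gstar} and \ref{largesieve}, we have for $R\geq1/2$ that
\begin{equation}\label{tail}
\sum_{R<q(\xi)\leq Y}|\widetilde B(\xi)|^2\sum_{d_0,d}2^{\omega(d_0)}|\gamma_{d_0d}(\xi)|\ll e^{2L}R^{-0.07}.
\end{equation}
Put $J=\lceil10L\rceil$. By Bonferroni's inequalities,
\[ \Big|\sum_{d\mid n}h_1(n)-\sum_{\omega(d_0)<J}\mu(d_0)\sum_{d_0d\mid n}h(n)\Big|\leq\sum_{\omega(d_0)=J}\ \sum_{d_0d\mid n}h(n).\]
Since $z_0^J=X^{o(1)}$, Proposition \ref{level} applies to every modulus $d_0d$ occurring here. By \eqref{tail} with $R=1/2$, the main terms with $\omega(d_0)\geq J$ sum in absolute value to $O(H2^{-J}e^{2L})$. We may therefore discard the right-hand side and extend the sum of main terms on the left to all $d_0$. By \eqref{tail} with $R=z_0$, we may then restrict to $q(\xi)\leq z_0$ at a cost of $O(He^{-5L})$.

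For these $\xi$ the number $d$ is coprime to $Vd_0q(\xi)$, so that $\gamma_{d_0d}(\xi)=g(d)\gamma_{d_0}(\xi)$. The claimed formula follows, with
\[ H_1=H\sum_{q(\xi)\leq z_0}\Gamma(\xi)\widetilde B(\xi)^2,\qquad\Gamma(\xi)=\sum_{d_0}\mu(d_0)\gamma_{d_0}(\xi).\]
The terms $\xi$ and $-\xi$ are conjugate, so $H_1$ is real.

Now $\Gamma(\xi)$ is given by \eqref{gammadef} with $1_{d\mid\bn}$ replaced by $\prod_{\ell\in\mathcal{P}_0}1_{\ell\nmid\bn}$. In particular
\[ \Gamma(0)=\prod_{\ell\in\mathcal{P}_0}(1-g(\ell))\gg L^{-2}.\]
By Lemma \ref{hensel}, the only other non-zero terms in $H_1$ have $\xi\in\Xi$. For these, \eqref{gauss} and \eqref{density} give
\[ |\Gamma(\xi)|\leq\Gamma(0)\prod_{\ell\mid q(\xi)}\frac{3/\ell+2/\ell}{1-2/\ell}\leq\Gamma(0)\prod_{\ell\mid q(\xi)}\frac6\ell .\]
Lemma \ref{spread} now shows that $H_1\geq\frac12H\Gamma(0)$.
\end{proof}

\section{Almost-prime midpoints}\label{s7}

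We use the linear sieve in the following form; see \cite{Iwaniec} or \cite[Chapters 11 and 12]{Opera}.

\begin{proposition}[Rosser--Iwaniec]\label{linear}
Let $\mathcal{P}$ be a set of primes, and let $w\geq0$ be finitely supported. Suppose that $\sum_{d\mid n}w(n)=g(d)T+R_d$ for squarefree $d$ composed of primes in $\mathcal{P}$. Here $T>0$, the function $g$ is multiplicative with $0\leq g(\ell)<1$, and
\begin{equation}\label{dim}
\prod_{\ell\in\mathcal{P}\cap[z_1,z_2)}(1-g(\ell))^{-1}\leq\frac{\log z_2}{\log z_1}\Big(1+\frac K{\log z_1}\Big)\qquad(2\leq z_1<z_2).
\end{equation}
Let $S$ be the sum of $w(n)$ over $n$ with no prime factor in $\mathcal{P}\cap[2,z)$, and let $\Pi(z)$ be the product of $1-g(\ell)$ over those primes. Let $\mathcal{R}$ be the sum of $|R_d|$ over squarefree $d<z^s$ composed of those primes. Then, as $z\to\infty$ with $K$ fixed,
\begin{align*}
S&\leq T\,\Pi(z)\big(2e^\gamma/s+o(1)\big)+\mathcal{R}&&(1\leq s\leq3),\\
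S&\geq T\,\Pi(z)\big(2e^\gamma s^{-1}\log(s-1)-o(1)\big)-\mathcal{R}&&(2\leq s\leq4),
\end{align*}
where $\gamma$ is Euler's constant.
\end{proposition}

The upper bound remains valid for $1/25\leq s<1$, as one sees by sifting only as far as $z^s$ and using \eqref{dim}.

\begin{proof}[Proof of Theorem \ref{quant}]
Take $\mathcal{P}=\mathcal{P}_1$. By \eqref{density}, the condition \eqref{dim} holds with an absolute constant $K$. Put $z=D_1^{1/4}$ and $y=D_1^{0.99}$, and consider
\[ \Sigma=\sum_n h_1(n)\Big(1-\frac34\sum_{\substack{\ell\mid n\\ z\leq\ell<y}}\Big(1-\frac{\log\ell}{\log y}\Big)\Big).\]
Here $n$ runs over integers with no prime factor in $\mathcal{P}_1\cap[2,z)$. The support of $h_1$ is coprime to $V$ and to the primes of $\mathcal{P}_0$, so every $n$ which contributes is free of all primes below $z$.

Apply the lower bound sieve to $h_1$ with $s=4$. For each prime $\ell=D_1^t$ in $[z,y)$, apply the upper bound sieve to $h_1(n)1_{\ell\mid n}$ with $s=4(1-t)$; such primes exceed $V$, and so lie in $\mathcal{P}_1$. By Proposition \ref{axioms} the remainders sum to $O(He^{-L})$, which is $o(H_1\Pi(z))$ because $\Pi(z)\gg1/\log X$. Using \eqref{density} and partial summation we find that
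\[ \Sigma\geq\frac{e^\gamma}2H_1\Pi(z)\Big(\log3-\frac34\int_{1/4}^{0.99}\frac{1-t/0.99}{t(1-t)}\,dt-o(1)\Big).\]
The integral is at most $\log4$, and $\frac34\log4<\log3$. Therefore
\begin{equation}\label{positive}
\Sigma\geq P^6X^{-o(1)}.
\end{equation}

We remove two kinds of unwanted terms. By the divisor bound, each pair $(x,x')\in B^2$ has weight $O(X^\eps P)$ in $h$. The pairs with $x=x'$ thus have total weight $O(X^\eps P^4)$.

Next suppose that $\ell^2\mid a^2+b^4$, where $z\leq\ell<y$. Either $\ell$ divides both $a$ and $b$, or $b$ confines $a$ to at most two classes modulo $\ell^2$. As $y^2\leq P$, only $O(P^3/z)$ pairs with $a\leq P^2$ and $b\leq P$ admit such a prime $\ell$. Apply Theorem \ref{rest} to the bounded weight $\psi((a^2+b^4)/X)\phi(a/P^2)\phi(b/P)$ restricted to these pairs. By \eqref{holder}, the sum of $h(n)$ over $n$ divisible by some such $\ell^2$ is
\[ \ll X^\eps P\cdot P^{10/3}(P^5/z)^{1/3}=X^\eps P^6z^{-1/3}.\]

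Both amounts are negligible beside \eqref{positive}, and the bracket in the definition of $\Sigma$ is at most $1$. So there are at least $P^5X^{-o(1)}$ pairs $p<p'$ in $B$ whose midpoint $n$ has the following properties. It lies in $\mathcal{S}$, it has no prime factor below $z$ and no repeated prime factor below $y$, and it makes the bracket positive. For such $n$,
\[ \Omega(n)-\frac{\log n}{\log y}=\sum_{\ell^k\|n}k\Big(1-\frac{\log\ell}{\log y}\Big)\leq\sum_{\substack{\ell\mid n\\ z\leq\ell<y}}\Big(1-\frac{\log\ell}{\log y}\Big)<\frac43 .\]
Since $\log X/\log y<8.15$, we conclude that $\Omega(n)\leq9$.
\end{proof}

We end by noting why the argument does not give three primes. When all three weights are arbitrary, Theorem \ref{rest} bounds the minor arcs by $X^{5/4+\eps}$, which is the size of the main term up to the factor $X^\eps$. Our power saving came from Proposition \ref{flat}, and it survives multiplication by sieve weights only up to level $X^{1/8}$. To make the middle term prime in the same way, one would need a small power saving in the third moment over the minor arcs of the exponential sum over $\mathcal{F}$ itself. We have not been able to obtain this.

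\section{Acknowledgements}

The plan of combining a restriction estimate with passage to a progression is that of \cite{Green}, and the use of Bernstein's inequality in Lemma \ref{discrete} is a standard route to the Marcinkiewicz--Zygmund inequality used there. The gain from orthonormality in Lemma \ref{moments} is in the spirit of the Strichartz inequalities of Frank, Lewin, Lieb and Seiringer \cite{FLLS}. The bound for $\int_{E_R}\Psi$ is a form of Br\"udern's pruning lemma \cite{Brudern}, and the divisor argument in Lemma \ref{largesieve} is Bourgain's \cite{Bourgain}. The choice of $(u,W)$ is modelled on the notion of spreadness in \cite{KM}. The logarithmic weights of \S\ref{s7} are due to Richert \cite{Richert}.

\begin{thebibliography}{99}

\bibitem{Behrend} F.~A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

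\bibitem{Bourgain} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares}, Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{Brudern} J. Br\"udern, \emph{A problem in additive number theory}, Math. Proc. Cambridge Philos. Soc. \textbf{103} (1988), 27--33.

\bibitem{Conlon} D. Conlon, \emph{Combinatorial theorems relative to sparse sets}, arXiv:2608.01525.

\bibitem{vdC} J.~G. van der Corput, \emph{\"Uber Summen von Primzahlen und Primzahlquadraten}, Math. Ann. \textbf{116} (1939), 1--50.

\bibitem{FLLS} R.~L. Frank, M. Lewin, E.~H. Lieb and R. Seiringer, \emph{Strichartz inequality for orthonormal functions}, J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{FI} J. Friedlander and H. Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. \textbf{148} (1998), 945--1040.

\bibitem{Opera} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. \textbf{57}, 2010.

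\bibitem{Green} B. Green, \emph{Roth's theorem in the primes}, Ann. of Math. \textbf{161} (2005), 1609--1636.

\bibitem{HB} D.~R. Heath-Brown, \emph{Three primes and an almost-prime in arithmetic progression}, J. London Math. Soc. \textbf{23} (1981), 396--414.

\bibitem{HBL} D.~R. Heath-Brown and X. Li, \emph{Prime values of $a^2+p^4$}, Invent. Math. \textbf{208} (2017), 441--499.

\bibitem{Iwaniec} H. Iwaniec, \emph{Rosser's sieve}, Acta Arith. \textbf{36} (1980), 171--202.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE FOCS (2023), 933--973.

\bibitem{Mirek} M. Mirek, \emph{Roth's theorem in the Piatetski-Shapiro primes}, Rev. Mat. Iberoam. \textbf{31} (2015), 617--656.

\bibitem{OAI} OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, preprint (2026), github.com/openai/math.

\bibitem{Rag} R. Raghavan, \emph{Improved bounds for 3-progressions}, arXiv:2603.27045.

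\bibitem{Richert} H.-E. Richert, \emph{Selberg's sieve with weights}, Mathematika \textbf{16} (1969), 1--22.

\bibitem{Roth} K.~F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Vaughan} R.~C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{digits} \emph{Arithmetic progressions in primes with restricted digits}, arXiv:2612.23688.

\bibitem{Knapp} \emph{The pseudorandomness threshold for the triangle removal lemma and Roth's theorem from discrete Knapp caps}, arXiv:2612.35167.

\end{thebibliography}

\end{document}
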